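\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\TT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Sharp Gibbs Bounds for Strongly Anharmonic\\ Chains of Oscillators out of Equilibrium}
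\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a strongly anharmonic chain between two heat baths at temperatures $\Tmin<\Tmax$. We prove that its stationary density lies between multiples of the Gibbs densities at exactly these two temperatures. For the reservoirs of Eckmann, Pillet and Rey-Bellet neither temperature can be improved, while for Langevin baths both can. The bounds are uniform as the dissipation rate $\gamma$ tends to zero. We also show that the mixing time has exact order $1/\gamma$, and that the stationary state converges as $\gamma\to0$, without any ergodicity assumption on the isolated chain. This sharpens the main theorem of Eckmann and Hairer \cite{EH}, under weaker hypotheses.
\end{abstract}

\section*{Introduction}

This paper is about the stationary state of a chain of oscillators whose ends are held at two different temperatures. We locate this state between the two corresponding equilibrium states, and we follow it as the dissipation is switched off.

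Existence and uniqueness of the stationary state were proved by Eckmann, Pillet and Rey-Bellet \cite{EPR,EPR2} for asymptotically quadratic potentials, and by Eckmann and Hairer \cite{EH} for potentials of polynomial growth. The main theorem of \cite{EH} states that the stationary density $h$ is smooth and positive, and that $he^{\theta G}$ decays faster than any polynomial whenever $\theta<1/\Tmax$. Here $G$ is the effective energy. Rey-Bellet and Thomas \cite{RT02} added exponential convergence. Their method was extended to Langevin baths in \cite{Ca} and to networks in \cite{CEHR}. These results stop short of $\theta=1/\Tmax$, and they give no lower bound on $h$ beyond positivity. Nor do they say how the constants depend on the dissipation rate $\gamma$.

Our main result (Theorem~\ref{th:gibbs}) is the estimate
\[
c\,\exp\Bigl(-\frac{G}{\Tmin}+\eps G^{\alpha}\Bigr)\le h\le C\exp\Bigl(-\frac{G}{\Tmax}-\eps G^{\alpha}\Bigr),
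\]
with $c,C,\eps>0$ independent of $\gamma\in(0,1]$. For the model of \cite{EH}, the exponent $\alpha\in(0,1)$ is explicit and both temperatures are optimal. For Langevin baths $\alpha=1$, so the familiar threshold $1/\Tmax$ is \emph{not} the true one. We then show that the mixing time has order $1/\gamma$ (Theorem~\ref{th:rate}) and identify the limit of $h$ as $\gamma\to0$ (Theorem~\ref{th:limit}).

The difficulty at $\theta=1/\Tmax$ is the following. After conjugation by $e^{\theta G}$, the hot bath no longer helps to confine the system, so a large energy has to be detected from the cold end alone. We prove that this is possible, with one exception in the model of \cite{EH}: the hot reservoir can store a large energy while holding the chain almost at rest. In that case the two reservoir variables are tied by a power law, and we use this relation to correct the weight. The lower bound follows by exchanging the two ends. This gives a \emph{high energy bound} (Proposition~\ref{pr:high}). The exponential weights and the rescaling at high energy go back to \cite{RT02}.

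We complement it by a \emph{bounded energy bound} on the transition density at times of order $1/\gamma$ (Proposition~\ref{pr:low}). Its proof compares the process with one fixed diffusion. It uses Nash's method \cite{Na} and an idea from the proof of the kinetic Harnack inequality by Guerand and Imbert \cite{GI}.

The closest earlier results that we know are the following. Rey-Bellet and Thomas \cite{RT00} studied the logarithmic asymptotics of $h$ at low temperature, and compared the resulting rate function with $G$. Bedrossian and Liss \cite{BL} obtained a rate of order $\gamma$ for weakly damped systems with a homogeneous polynomial nonlinearity. They also obtained a uniform Gaussian upper bound on the stationary density, with an unspecified exponent, and uniform lower bounds on compact sets. They require damping on \emph{every} degree of freedom, which excludes a chain. The use of Dirichlet forms on first integrals to describe a limit of weak dissipation is due to Barret and von Renesse \cite{BR}, see also \cite{BRa}. The quantitative results of \cite{Me,Lu} concern the dependence on the length of weakly anharmonic chains. We keep the length fixed.

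Section~\ref{s:model} defines the model and Section~\ref{s:results} states the results. The two propositions are proved in Sections~\ref{s:high} and~\ref{s:low}. Section~\ref{s:inv} combines them, and Section~\ref{s:limit} treats the limit $\gamma\to0$. The appendix contains a controllability lemma.

\section{The model}\label{s:model}

Let $N\ge1$ and $\tilde q_i=q_i-q_{i-1}$. The Hamiltonian of the chain is
\[
H(p,q)=\frac{|p|^2}2+U(q),\qquad U(q)=\sum_{i=0}^NV_1(q_i)+\sum_{i=1}^NV_2(\tilde q_i).
\]
The index $b\in\{0,N\}$ labels the ends, and $b'=N-b$ is the opposite end. The bath at $b$ has temperature $T_b>0$ and dissipation rate $\gamma_b=\gamma\kappa_b$. The numbers $\kappa_b>0$ are arbitrary but fixed, and $\gamma\in(0,1]$. We write $\Tmin$ and $\Tmax$ for the smaller and larger of $T_0,T_N$. The $w_b$ are independent Wiener processes, and the $e_b$ are coordinate vectors.

\step{Model I.} This is the model of \cite{EPR,EH}. Given $\lambda_b>0$, it reads
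\begin{gather*}
dq=p\,dt,\qquad dp=\bigl(-\nabla U(q)+r_0e_0+r_Ne_N\bigr)dt,\\
dr_b=-\gamma_b(r_b-\lambda_b^2q_b)\,dt+\lambda_b\sqrt{2\gamma_bT_b}\,dw_b .
\end{gather*}
With a large constant $\Gamma$, we set
\[
G=H+\sum_b\Bigl(\frac{r_b^2}{2\lambda_b^2}-q_br_b\Bigr)+\Gamma,\qquad
X=p\cdot\nabla_q-\nabla U\cdot\nabla_p+\sum_br_b\partial_{p_b},\qquad D_b=\lambda_b\partial_{r_b}.
\]

\step{Model II.} The baths are of Langevin type, as in \cite{Ca,CEHR}:
\[
dq=p\,dt,\qquad dp=-\nabla U(q)\,dt+\sum_b\bigl(-\gamma_bp_b\,dt+\sqrt{2\gamma_bT_b}\,dw_b\bigr)e_b .
\]
Here $G=H+1$, $X=p\cdot\nabla_q-\nabla U\cdot\nabla_p$ and $D_b=\partial_{p_b}$.

\medskip
In both models we denote the phase space by $\cX$ and put $s_b=D_bG$. Thus $s_b=r_b/\lambda_b-\lambda_bq_b$ in Model I and $s_b=p_b$ in Model II. The field $X$ is divergence free, $XG=0$ and $D_bs_b=1$. The generator is
\[
\cL=X+\gamma\Bigl(\Delta-\sum_b\kappa_bs_bD_b\Bigr),\qquad \Delta=\sum_b\kappa_bT_bD_b^2 .
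\]

\subsection{Notations}
We write $\br x=(1+|x|^2)^{1/2}$ and $K_R=\{G\le R\}$. The positive constants $c,C$ may change from line to line. \emph{They never depend on $\gamma$}, and neither do the constants implicit in $\lesssim$ and $\asymp$.

\section{Setting and results}\label{s:results}

\subsection{The potentials}
The following assumptions are in force throughout.

\step{H1.} The potentials are smooth. For $(V,k)=(V_1,n)$ and $(V,k)=(V_2,m)$,
\[
V(x)\ge c\br x^{2k},\qquad xV'(x)\ge c|x|^{2k}-C,\qquad |V^{(j)}(x)|\le C\br x^{2k-j}\quad(j=0,1,2).
\]
\step{H2.} The real exponents satisfy $m\ge n\ge1$ and $m>1$. In Model I, $n>1$. If $m=n$, every locally uniform limit of $x\mapsto\varrho^{1-2m}V_2'(\varrho x)$, along a sequence $\varrho\to\infty$, is injective.

\step{H3.} For every $x$ there is $j\ge2$ with $V_2^{(j)}(x)\ne0$.

\begin{remark}
Assumptions A1--A3 of \cite{EH} imply H1--H3. We also allow $m=n$ and non-convex interactions. In Model II, the Fermi--Pasta--Ulam chain with quartic interaction and harmonic or quartic pinning is included.
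\end{remark}

In Model I, Young's inequality lets us choose $\Gamma$ so that $G\ge1$ and $G\asymp H+|r|^2$. In both models the sets $K_R$ are compact, $s_b^2\le CG$, and $e^{-\theta G}$ is integrable for all $\theta>0$.

\subsection{The semi-group}

\begin{lemma}\label{le:control}
The fields $D_0,D_N$ with drift $\pm X$ satisfy the parabolic H\"ormander condition everywhere. The diffusions generated by $\pm X+\Delta$ have smooth, strictly positive transition densities at all positive times. A locally integrable function annihilated by $X$, $D_0$ and $D_N$ is constant.
\end{lemma}

The proof is in Appendix~\ref{a:control}. By H\"ormander's theorem \cite{Ho}, the process $\xi_t$ generated by $\cL$ has a smooth transition density $p_t(x,y)$, and every invariant measure has a smooth density. We denote the semi-group by $P_t$ and set $P_t^*f(y)=\int f(x)p_t(x,y)\,dx$. The formal adjoint of $\cL$ is
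\[
\cL^*=\hat\cL+c_0\gamma,\qquad \hat\cL=-X+\gamma\Bigl(\Delta+\sum_b\kappa_bs_bD_b\Bigr),\qquad c_0=\kappa_0+\kappa_N .
\]
Let $\hat\xi$ be the diffusion generated by $\hat\cL$. The noise is additive, so both equations can be solved globally path by path: subtract the noise and apply Gronwall's lemma to $G$. The solution map of $\xi$ has Jacobian $e^{-c_0\gamma t}$. Its inverse is the solution map of $\hat\xi$ for the time-reversed noise. Hence
\begin{equation}\label{e:dual}
P_t^*f(y)=e^{c_0\gamma t}\,\E_yf(\hat\xi_t).
\end{equation}

Along either diffusion, $G$ has drift and quadratic variation rate bounded by $C\gamma G$. Doob's inequality therefore gives, for $x\in K_R$ and $0<\delta,\rho\le1$,
\begin{equation}\label{e:exit}
\PP_x\Bigl(\sup_{t\le\delta/\gamma}|G(\xi_t)-G(x)|\ge\rho\Bigr)\le\frac{C_R\delta}{\rho^2},\qquad
\PP_x\Bigl(\sup_{t\le5/\gamma}G(\xi_t)\ge R'\Bigr)\le\frac{CR}{R'},
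\end{equation}
and the same for $\hat\xi$.

\subsection{Main results}
We set
\[
\alpha=\frac n{m(2n-1)}\quad\text{in Model I},\qquad\alpha=1\quad\text{in Model II}.
\]

\begin{theorem}\label{th:gibbs}
The process has a unique invariant probability measure $\mu_\gamma=h_\gamma\,dx$. If $T_0\ne T_N$, there are $c,C,\eps>0$ such that, on all of $\cX$ and for all $\gamma\in(0,1]$,
\begin{equation}\label{e:gibbs}
c\,\exp\Bigl(-\frac{G}{\Tmin}+\eps G^{\alpha}\Bigr)\le h_\gamma\le C\exp\Bigl(-\frac{G}{\Tmax}-\eps G^{\alpha}\Bigr).
\end{equation}
In Model I both temperatures are optimal: $h_\gamma e^{G/T}$ is unbounded if $T<\Tmax$, and has infimum zero if $T>\Tmin$.
\end{theorem}

For $T_0=T_N$, the density is of course a multiple of $e^{-G/T_0}$. The next two theorems hold for all temperatures.

\begin{theorem}\label{th:rate}
Let $0<\theta<1/\Tmax$. There are $c,C>0$ such that the following hold for all $\gamma\in(0,1]$ and $t\ge0$.
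\begin{itemize}
\item[(a)] If $|f|\le e^{\theta G}$, then $|P_tf-\mu_\gamma(f)|\le Ce^{-c\gamma t}e^{\theta G}$.
\item[(b)] In $L^2(\cX,e^{-2\theta G}dx)$ one has $\|P_tf-\mu_\gamma(f)\|\le Ce^{-c\gamma t}\|f\|$.
\end{itemize}
The time scale $1/\gamma$ is optimal:
\begin{itemize}
\item[(c)] For every $x\in\cX$ and $\delta>0$ there is $\tau>0$, independent of $\gamma$, such that the total variation distance between $P_t(x,\cdot)$ and $\mu_\gamma$ is at least $1-\delta$ for $t\le\tau/\gamma$.
\end{itemize}
\end{theorem}

The space in (b) is the space $\mathcal H_0$ of \cite{EH}. The spectral gap of the generator studied there is thus at least $c\gamma$.

To describe the limit $\gamma\to0$, let $\cI$ be the space of locally bounded functions $v$ such that $Xv=0$ in the sense of distributions and $D_0v,D_Nv\in L^2_{\rm loc}$. These are first integrals with a little regularity. Put
\[
\cB(u,v)=\sum_b\kappa_b\int(T_bD_bu+s_bu)\,D_bv\,dx .
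\]

\begin{theorem}\label{th:limit}
There is exactly one integrable $h_*\in\cI$ with $\int h_*=1$ and
\begin{equation}\label{e:limit}
\cB(h_*,v)=0\qquad\text{for all compactly supported }v\in\cI .
\end{equation}
As $\gamma\to0$, $h_\gamma\to h_*$ in $L^1(e^{\theta G}dx)$ for every $\theta<1/\Tmax$.
\end{theorem}

The three theorems rest on two propositions.

\begin{proposition}[High energy bound]\label{pr:high}
Let $0<\theta<1/\Tmax$. There are $R$ and $C$ such that
\begin{align}
P_1e^{\theta G}&\le(e^{-\gamma}+C\gamma\one_{K_R})\,e^{\theta G},\label{e:H1}\\
P_1^*e^{-W}&\le(e^{-\gamma}+C\gamma\one_{K_R})\,e^{-W}\label{e:H2}
\end{align}
for $W=\theta G$. If $T_0\ne T_N$, there are also $\eps>0$ and smooth functions $W_\pm$, independent of $\gamma$, with
\[
W_+\ge\frac G\Tmax+\eps G^\alpha,\qquad \frac G\Tmax\le W_-\le\frac G\Tmin-\eps G^\alpha,
\]
such that \eqref{e:H2} holds for $W=W_+$ and
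\begin{equation}\label{e:H3}
P_1^*e^{-W_-}\ge e^{-W_-}\quad\text{outside }K_R .
\end{equation}
\end{proposition}

\begin{proposition}[Bounded energy bound]\label{pr:low}
For every $R$ there are $c,C>0$ such that
\begin{align}
p_t(x,y)&\le C\qquad\text{for }x\in\cX,\ y\in K_R,\ \gamma t\ge1,\label{e:L1}\\
p_t(x,y)&\ge c\qquad\,\text{for }x,y\in K_R,\ 4\le\gamma t\le5.\label{e:L2}
\end{align}
\end{proposition}

\section{Proof of the high energy bound (Proposition~\ref{pr:high})}\label{s:high}

We need a first integral $\cE$ that measures the energy of the chain itself, and a function $\Lambda$ that measures how much of it is visible at one end. In Model II we take $\cE=\Lambda=G$. In Model I we take
\[
\cE=H-\sum_bq_br_b+\Gamma'\br r^{2n/(2n-1)},\qquad\Lambda=\cE^{1/m}.
\]
Here $\Gamma'$ is so large that $\cE\ge1$ and $\cE\asymp H+\br r^{2n/(2n-1)}$. We have
\begin{equation}\label{e:sizes}
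|p|\lesssim\cE^{1/2},\qquad|q|\lesssim\cE^{1/2n},\qquad|\tilde q|\lesssim\cE^{1/2m},\qquad|r|\lesssim\cE^{1-1/2n},
\end{equation}
where $1/2n$ stands for $1/(2n)$. In Model I it follows that $|D_b\cE|\lesssim\cE^{1/2n}$ and $G\lesssim\cE^{2-1/n}$. Hence, in both models, $X\cE=0$ and
\[
|D_b^2\cE|\lesssim1,\qquad|D_b\cE|^2\lesssim\cE,\qquad(|s_b|+\Lambda^{1/2})|D_b\cE|\lesssim\cE,\qquad G^\alpha\lesssim\Lambda\le\cE .
\]

Let $0<\eta\le1$. We call a diffusion \emph{$\eta$-admissible} if its generator is
\[
\cA=\pm X+\gamma\Bigl(\Delta+\sum_b\kappa_ba_bD_b\Bigr),\qquad|a_b|\le\Bigl(1+\frac{2\Tmax}{\Tmin}\Bigr)|s_b|+\eta\Lambda^{1/2},
\]
with smooth $a_b$. The ``friction'' $a_b$ may have either sign. In this section $\xi$ denotes such a diffusion.

The bounds above give $|\cA\log\cE|\le C_0$, $\cA\Lambda\lesssim\Lambda$ and $|D_b\Lambda|^2\lesssim\Lambda$. So $\xi$ does not explode. Moreover, $\exp(\delta e^{-Ct}\Lambda(\xi_t))$ is a supermartingale for $\delta\le1$ and $C$ large. By Jensen's inequality, for all small $\delta>0$,
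\begin{equation}\label{e:expmom}
\E_x\exp\Bigl(\delta\int_0^1\Lambda(\xi_t)\,dt\Bigr)\le e^{C\delta\Lambda(x)} .
\end{equation}

\subsection{The main tool of the proof}

In Model I we define
\[
\zeta_b=\log\frac G{\br{r_b}^{4n-2}},\qquad
\Omega_b(A)=\bigl\{|\zeta_b|\le A,\ \ As_{b'}^2\ge G,\ \ AG^\alpha\ge\Lambda\bigr\}.
\]
In Model II we set $\Omega_b(A)=\emptyset$.

\begin{lemma}\label{le:obs}
There are $\eta,A,E_0,c,C>0$ with the following property. Let $\xi$ be $\eta$-admissible, let $b\in\{0,N\}$ and let $\cE(x)\ge E_0$. Outside an event of $\PP_x$-probability at most $Ce^{-c\Lambda(x)}$, we have
\begin{equation}\label{e:stay}
\bigl|\log\cE(\xi_t)-\log\cE(x)\bigr|\le C_0+1\qquad(0\le t\le1),
\end{equation}
and at least one of the following holds:
\[
\text{\rm(i)}\ \int_0^1s_b^2(\xi_t)\,dt\ge\eta\Lambda(x);\qquad\text{\rm(ii)}\ \ \xi_t\in\Omega_b(A)\text{ for all }t\in[0,1].
\]
\end{lemma}

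\begin{proof}
Reflecting the momenta and the chain if necessary, we take the sign $+X$ and $b=N$. Put $\omega_b=\sqrt{2\gamma_bT_b}\,w_b$ and $g_b=\gamma_ba_b(\xi_t)$. The path follows $X$, except that $\int_0^tg_b+\omega_b(t)$ is added to $r_b/\lambda_b$ in Model I, and to $p_b$ in Model II.

Until \eqref{e:stay} fails, the martingale part of $\log\cE(\xi_t)$ has quadratic variation at most $C/\cE(x)$. By the exponential martingale inequality, \eqref{e:stay} fails with probability at most $2e^{-c\cE(x)}$. Also, $\sup_{b,t\le1}|\omega_b(t)|\le\eta\Lambda(x)^{1/2}$ except with probability $Ce^{-c\eta^2\Lambda(x)}$. It suffices to show that, for suitable $\eta,A,E_0$, every path with these two properties satisfies (i) or (ii).

Suppose that this is false for $\eta=1/j$ and $A=E_0=j$, for every $j$. We obtain a sequence of paths with $E=\cE(x)\to\infty$. Writing $\Lambda$ for $\Lambda(x)$, they satisfy on $[0,1]$
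\begin{equation}\label{e:seq}
\cE\asymp E,\qquad\omega_b=o(\Lambda^{1/2}),\qquad|g_b|\le C|s_b|+o(\Lambda^{1/2}),\qquad\int_0^1s_N^2=o(\Lambda).
\end{equation}
The $j$-th path is not contained in $\Omega_N(j)$. We pass to subsequences freely. In Model I, \eqref{e:seq} and the identity $\lambda_N^2q_N=r_N-\lambda_Ns_N$ give
\begin{equation}\label{e:rN}
\sup_t|r_N(t)-r_N(0)|+\|\lambda_N^2q_N-r_N(0)\|_{L^2(0,1)}=o(E^{1/2m}),\qquad|r_N|\lesssim E^{1/2n}.
\end{equation}

\step{The kinetic energy.} We claim that
\begin{equation}\label{e:kin}
\int_0^1|p|^2\,dt=o(E).
\end{equation}
Let $\ell=E^{1/2m-1/2}$, which tends to zero. Call a sequence of times $t_0\le1-\ell$ \emph{quiet} if $\ell^{-1}\int_{t_0}^{t_0+\ell}s_N^2=o(\Lambda)$. By Fubini's theorem and Chebyshev's inequality, quiet times can be chosen in any sequence of sets whose measures are bounded below. Given quiet times, set
\[
y_i(u)=E^{-1/2m}\bigl(q_i(t_0+\ell u)-\bar q\bigr),\qquad0\le u\le1,
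\]
where $\bar q=q_N(t_0)$ if $m>n$ and $\bar q=0$ if $m=n$. Then $y_i'=E^{-1/2}p_i$, and $y$, $y'$ are bounded by \eqref{e:sizes}.

In the equation for $y'$, all forces are multiplied by $E^{1/2m-1}$. By H1 and Arzel\`a--Ascoli, $E^{1/2m-1}V_2'(E^{1/2m}\,\cdot)$ converges locally uniformly to a function $F_2$ with $xF_2(x)\ge c|x|^{2m}$. If $m=n$, the rescaled $V_1'$ converges likewise to a function $F_1$. Both limits vanish at $0$. In Model II, friction and noise contribute $O(\ell)+o(1)$ to $y'$. In Model I, the rescaled $r_N$ tends to zero, and the rescaled $r_0$ tends to a constant $\rho=\lim E^{1/2m-1}r_0(t_0)$.

Thus $y$ converges in $C^1$ to a solution of
\begin{equation}\label{e:zoom}
y_i''=F_2(y_{i+1}-y_i)-F_2(y_i-y_{i-1})-F_1(y_i)+\rho\,\delta_{i0},
\end{equation}
where terms containing $y_{-1}$ or $y_{N+1}$ are omitted. If $m>n$, then $F_1=0$ and $\rho=0$ by \eqref{e:sizes}. In Model II, $\rho=0$.

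Since $t_0$ is quiet, the limit $y_N$ is constant. This is immediate in Model II. In Model I it follows from $\lambda_N^2q_N=r_N-\lambda_Ns_N$ and \eqref{e:rN}. We now move along the chain using \eqref{e:zoom}. If $m>n$, we get $F_2(y_N-y_{N-1})=0$, so $y_{N-1}=y_N$, and inductively all $y_i$ equal $y_N$. If $m=n$, we get that $F_2(y_N-y_{N-1})$ is constant. So $y_{N-1}$ is constant by H2, and inductively all $y_i$ are constant.

In either case $p(t_0)=o(E^{1/2})$. If \eqref{e:kin} failed, the sets $\{t:|p(t)|^2\ge cE\}$ would have measure bounded below for some $c>0$. Choosing quiet times in them gives a contradiction.

\step{The potential energy.} Fix $0\le\phi\in C_0^\infty(0,1)$ with $\int\phi=1$. Test the equation for $p$ against $\phi q$:
\[
\int\phi\,q\cdot\nabla U=\int\phi|p|^2+\int\phi'\,q\cdot p+J .
\]
Here $J=\sum_b\int\phi\,q_br_b$ in Model I, and $J=\sum_b\int(\phi q_bg_b-(\phi q_b)'\omega_b)$ in Model II. The first two terms on the right are $o(E)$, by \eqref{e:kin} and $|q|\lesssim E^{1/2}$. By H1, $q\cdot\nabla U\ge cU-C$. Hence $\int\phi H\lesssim|J|+o(E)$.

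In Model II, \eqref{e:seq} and \eqref{e:kin} give $J=o(E)$. This contradicts $H\asymp E$, and the proof for that model is complete.

In Model I we have $\br r^{2n/(2n-1)}\lesssim E^{1/2n}\br r$. Therefore
\[
E\lesssim\int\phi\,\cE\lesssim o(E)+E^{1/2n}\sup_t|r| .
\]
Since $n>1$, \eqref{e:rN} shows that $\sup_t|r_0|\gtrsim E^{1-1/2n}$. Gronwall's lemma for the equation of $r_0$ gives $\sup_t|r_0|\lesssim\inf_t|r_0|+E^{1/2n}$. So, on all of $[0,1]$,
\begin{equation}\label{e:r0}
|r_0|\asymp E^{1-1/2n},\qquad G\asymp s_0^2\asymp E^{2-1/n},\qquad G^\alpha\asymp\Lambda .
\end{equation}

\step{The second reservoir.} We show that $|r_N|\asymp E^{1/2n}$ on $[0,1]$. Suppose first that $m>n$. Summing the equations for the $p_i$ gives
\[
\int_0^1\sum_iV_1'(q_i)\,dt=\int_0^1(r_0+r_N)\,dt+O(E^{1/2}).
\]
Since $r_0$ has constant sign, the right side has modulus $\gtrsim E^{1-1/2n}$. Moreover, $|V_1'(q_i)|\lesssim E^{1-1/n}\br{q_i}$ and $q_i=q_N+O(E^{1/2m})$. Thus $\int_0^1|q_N|\gtrsim E^{1/2n}$, and the claim follows from \eqref{e:rN}.

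Now let $m=n$, and suppose that $r_N(0)=o(E^{1/2n})$ along a subsequence. At any quiet times, the limit in \eqref{e:zoom} then has $y_N=0$. This forces $y_{N-1}=\dots=y_0=0$ and finally $\rho=0$, contrary to \eqref{e:r0}. The claim again follows from \eqref{e:rN}.

We conclude that $\br{r_N}^{4n-2}\asymp E^{2-1/n}\asymp G$. With \eqref{e:r0}, this places the paths in $\Omega_N(A)$ for a fixed $A$, which is a contradiction.
\end{proof}

\subsection{The main step of the proof of Proposition~\ref{pr:high}}

Let $W$ be smooth with $XW=0$. A direct computation shows that each of the operators $e^{-W}\cL e^W$ and $e^W\cL^*e^{-W}$ has the form $\cA+\gamma\,\cU$, where
\[
a_b=\pm(2T_bD_bW-s_b),\qquad
\cU=\sum_b\kappa_bQ_b+O\Bigl(1+\sum_b|D_b^2W|\Bigr),\qquad Q_b=D_bW\,(T_bD_bW-s_b).
\]
For our weights, $\cA$ will be $\eta$-admissible with the $\eta$ of Lemma~\ref{le:obs}. By Girsanov's formula and \eqref{e:dual}, each of $e^{-W}P_1e^W$ and $e^WP_1^*e^{-W}$ then equals
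\begin{equation}\label{e:FK}
\E_x\exp\Bigl(\gamma\int_0^1\cU(\xi_t)\,dt\Bigr),
\end{equation}
for the corresponding $\cA$ and $\cU$. To justify this, stop at the exit time of $K_R$ and use monotone convergence; none of the diffusions explodes.

Put $\sigma=-1$ for the weights $\theta G$ and $W_+$, and $\sigma=+1$ for $W_-$. Let $I=\sigma\int_0^1\cU(\xi_t)\,dt$. We shall prove that, uniformly in $\gamma$,
\begin{equation}\label{e:goal}
\E_xe^{-I}\ \text{ is locally bounded and tends to $0$ as }G(x)\to\infty .
\end{equation}
This implies the proposition. Indeed, by Jensen's inequality, \eqref{e:FK} is at most $(\E_xe^{-I})^\gamma$ if $\sigma=-1$, and at least $(\E_xe^{-I})^{-\gamma}$ if $\sigma=+1$.

\step{The weight $\theta G$.} Here $Q_b=-\theta(1-\theta T_b)s_b^2$, so $\sigma\cU\ge c(s_0^2+s_N^2)-C$. On $\Omega_b(A)$ we have $s_{b'}^2\ge\Lambda/A^2$. Thus $I\ge c\Lambda(x)-C$ in both cases of Lemma~\ref{le:obs}, and $I\ge-C$ always. This proves \eqref{e:goal}.

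\step{The weights $W_\pm$.} Let $b'$ be the hot end for $W_+$ and the cold end for $W_-$. With $\beta=1/T_{b'}$, the other end $b$ satisfies $\sigma(\beta T_b-1)>0$. For a small $\delta>0$ we set
\[
W=\beta G-\sigma\delta\,\Psi,\qquad
\Psi=\begin{cases}G^\alpha\psi(\zeta_b)&\text{in Model I},\\ G&\text{in Model II}.\end{cases}
\]
The function $\psi$ is smooth, strictly positive and constant near $\pm\infty$. We choose it so that $\alpha\psi+\psi'\le-1$ on $[-A,A]$; a large multiple of $e^{-2\zeta}$ on that interval will do. Since $X$ preserves $G$ and $r$, we have $XW=0$.

Where $\psi'(\zeta_b)\ne0$ or $\psi''(\zeta_b)\ne0$, we have $\br{r_b}^2\asymp G^{1/(2n-1)}\ge G^\alpha$. Hence, for $i\in\{0,N\}$ and in both models,
\[
\Psi\asymp G^\alpha,\qquad|D_i\Psi|\lesssim G^{\alpha/2}\lesssim\Lambda^{1/2},\qquad|D_i^2\Psi|\lesssim1 .
\]
For small $\delta$, the diffusion is therefore $\eta$-admissible, and $W_\pm$ obey the inequalities stated in the proposition.

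At the end $b$, Young's inequality gives $\sigma Q_b\ge cs_b^2-C\delta^2\Lambda$. At the end $b'$, the leading term cancels and
\[
\sigma Q_{b'}\ge-\delta\,s_{b'}D_{b'}\Psi-C\delta^2\Lambda .
\]
Everywhere, $|s_{b'}D_{b'}\Psi|\lesssim\Lambda$. On $\Omega_b=\Omega_b(A)$, the choice of $\psi$ gives
\[
-s_{b'}D_{b'}\Psi=-(\alpha\psi+\psi')\,G^{\alpha-1}s_{b'}^2\ge\Lambda/A^2 .
\]
Altogether, with constants independent of $\delta$,
\[
\sigma\cU\ge cs_b^2+c\delta\Lambda\one_{\Omega_b}-C\delta\Lambda\one_{\Omega_b^c}-C\delta^2\Lambda-C .
\]

In case (i) of Lemma~\ref{le:obs} we get $I\ge(c\eta-C\delta)\Lambda(x)-C$. In case (ii) we get $I\ge(c\delta-C\delta^2)\Lambda(x)-C$. By the Cauchy--Schwarz inequality and \eqref{e:expmom}, the exceptional event contributes at most $Ce^{(C\delta-c)\Lambda(x)}$ to $\E_xe^{-I}$. For small $\delta$, all three contributions tend to zero. Local boundedness follows from \eqref{e:expmom}. This proves \eqref{e:goal}, and with it the proposition.\qed

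\section{Proof of the bounded energy bound (Proposition~\ref{pr:low})}\label{s:low}

\subsection{General setting}

We compare $\hat\cL$ with $-X+\Delta$, which does not depend on $\gamma$. To localize, fix a level $R$ and view a large cube containing $K_{R+4}$ in its interior as a torus $\TT$. Let $\chi_0$ be a smooth function of $G$, equal to $1$ on $K_{R+3}$ and to $0$ outside $K_{R+4}$. Let $\varphi\in C^\infty(\TT)$ vanish on $K_{R+1}$ and be positive outside $K_{R+2}$.

Put $Y=-\chi_0X$, which is divergence free. Let $(Z_j)$ consist of the two fields $\sqrt{\kappa_bT_b}\,D_b$ and of the products of $\varphi$ with the coordinate fields. Set
\[
\tilde\Delta=-\sum_jZ_j^*Z_j,\qquad S_t=e^{t(Y+\tilde\Delta)} .
\]
Near $K_R$ we have $Y+\tilde\Delta=-X+\Delta$. The semi-group $S_t$ is Markov and preserves Lebesgue measure.

By Lemma~\ref{le:control}, the parabolic H\"ormander condition holds on all of $\TT$, hence uniformly. For smooth coefficients with bounded derivatives, this condition implies Gaussian upper bounds on the transition density with a prefactor $Ct^{-\nu}$, $0<t\le1$, for some $\nu$ \cite[Cor.~3.25]{KS}. Periodizing, we get
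\begin{equation}\label{e:KS}
\|S_t\|_{L^1\to L^\infty}\le Ct^{-\nu}\qquad(0<t\le1).
\end{equation}
Below, $\|\cdot\|$ is the norm of $L^2(\TT)$ and $|Zu|^2=\sum_j(Z_ju)^2$.

\begin{lemma}\label{le:duh}
Let $v$ and the $F_j$ be smooth, with $\partial_tv=(Y+\tilde\Delta)v+\sum_jZ_j^*F_j+F_0$. Then
\[
v(t)=S_\eps v(t-\eps)+\int_{t-\eps}^tS_{t-s}F_0(s)\,ds+e,\qquad\|e\|^2\le\frac12\int_{t-\eps}^t\sum_j\|F_j(s)\|^2ds .
\]
\end{lemma}

\begin{proof}
By Duhamel's formula, $\br{e,f}=\int_{t-\eps}^t\sum_j\br{F_j(s),Z_jS_{t-s}^*f}\,ds$. Since $Y$ is antisymmetric, $2\int_0^\infty\|ZS_s^*f\|^2ds\le\|f\|^2$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}\label{le:nash}
For $y\in K_R$, $0<\gamma t\le5$ and measurable $f\ge0$,
\[
\E_y\bigl[f(\hat\xi_t);\ \hat\xi_s\in K_R\text{ for all }s\le t\bigr]\le C_R(\gamma t)^{-\nu}\int_{K_R}f\,dx .
\]
\end{lemma}

\begin{proof}
Near $K_R$, $\hat\cL$ agrees with $Y+\gamma(\tilde\Delta+\sum_b\kappa_b\chi_0s_bD_b)$. This operator and its adjoint both have the form $\pm Y+\gamma(\tilde\Delta+B)$, where $B=\sum_jb_jZ_j+b_0$ has fixed smooth coefficients. By duality and the semi-group property, it suffices to show that
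\[
\|u(t)\|^2\le C(\gamma t)^{-\nu}\qquad(0<\gamma t\le5)
\]
for smooth solutions $u\ge0$ of $\partial_tu=\pm Yu+\gamma(\tilde\Delta+B)u$ with $\int u(0)=1$. We treat the sign $+$; for the other sign replace $S_t$ by $S_t^*$.

On this time interval $\int u(t)\le C$. The energy identity shows that $z(t)=e^{-C_1\gamma t}\|u(t)\|^2$ satisfies
\[
z'\le-c\gamma\bigl(\|Zu\|^2+\|u\|^2\bigr)
\]
if $C_1$ is large. Apply Lemma~\ref{le:duh} with $F_j=(1-\gamma)Z_ju$ and $F_0=\gamma Bu$. Using \eqref{e:KS}, we find for $\eps\le\min(1,t)$
\[
z(t)\le C\eps^{-\nu}+C\int_{t-\eps}^t\bigl(\|Zu\|^2+\|u\|^2\bigr)\le C_2\eps^{-\nu}+\frac{C_2}\gamma\bigl(z(t-\eps)-z(t)\bigr).
\]
In other words,
\[
z(t)-C_2\eps^{-\nu}\le(1+\gamma/C_2)^{-1}\bigl(z(t-\eps)-C_2\eps^{-\nu}\bigr).
\]

Fix $M\ge3$ with $(1+1/C_2)^{-M}\le2^{-\nu-1}$. We iterate the last inequality $k=\lceil M/\gamma\rceil$ times, with $\eps=t/(2k)$. Then $\gamma t/(4M)\le\eps\le1$ and $(1+\gamma/C_2)^{-k}\le2^{-\nu-1}$. Hence
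\[
z(t)\le C(\gamma t)^{-\nu}+2^{-\nu-1}z(t/2).
\]
The finite number $\sup_{t\le5/\gamma}(\gamma t)^\nu z(t)$ is therefore at most $2C$.
\end{proof}

\subsection{The upper bound}

Let $u(t,y)=p_t(x,y)$. It solves $\partial_tu=\hat\cL u+c_0\gamma u$ and has integral $1$. Fix $t_0\ge1/\gamma$ and set
\[
R_j=R+1-2^{-j},\qquad t_j=t_0-\frac{1-4^{-j}}{2\gamma},\qquad M_j=\sup_{[t_j,t_0]\times K_{R_j}}u .
\]
The sequence $M_j$ is bounded, since $u$ is smooth for positive times.

Let $(t,y)\in[t_j,t_0]\times K_{R_j}$ and $0<\delta\le3/8$. The process $e^{c_0\gamma s}u(t-s,\hat\xi_s)$, with $\hat\xi_0=y$, is a local martingale. We stop it at $s=\delta4^{-j}/\gamma$, or earlier if $G$ reaches $R_{j+1}$. By \eqref{e:exit}, the second event has probability at most $C\delta$. On its complement we apply Lemma~\ref{le:nash} at the level $R+1$. This gives
\[
M_j\le C\delta^{-\nu}4^{j\nu}+C\delta M_{j+1}.
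\]
Choose $\delta$ so that $C\delta\le4^{-\nu}/2$. Iteration yields $M_0\le C$, which is \eqref{e:L1}.

\subsection{The lower bound}

Now let $x\in K_R$. By \eqref{e:exit} there is $R_1$ such that $\xi$ and $\hat\xi$, started in $K_R$, remain in $K_{R_1}$ until time $5/\gamma$ with probability at least $1/2$. For $1\le\gamma t\le5$ we then have $\int_{K_{R_1}}u(t)\ge1/2$, and $u(t)\le C$ on $K_{R_1}$. So there is $a>0$, independent of $\gamma$, $x$ and $t$, such that
\[
A_t=\{y\in K_{R_1}:u(t,y)\ge a\}\quad\text{has measure at least }a .
\]

\step{Choice of the torus.} By Lemma~\ref{le:control} there is $\rho>0$ such that the diffusion generated by $-X+\Delta$, started anywhere in $K_{R_1}$, lies in $A_t$ at time $1$ with probability at least $4\rho$. Fix a smooth $f:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi=f(G/R_2)$.

We have $|\Delta\chi|\le C/R_2$, and the same diffusion leaves $K_{R_2}$ before time $1$ with probability at most $C/R_2$. Choose $R_2\ge R_1$ so that both bounds are at most $\rho$. We use the torus of level $2R_2$. Then
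\begin{equation}\label{e:pos}
S_1\one_{A_t}\ge3\rho\quad\text{on }K_{R_1}.
\end{equation}

\step{The logarithm of $u$.} Let $\delta>0$ be small, and put $\ell=\log(1/\delta)$ and $w=\log(1+u/\delta)$. The constants below do not depend on $\delta$. For $1\le\gamma t\le5$ we have $w\ge\ell-C$ on $A_t$. On $K_{2R_2+1}$ we have $0\le w\le\ell+C$ and
\begin{equation}\label{e:log}
\partial_tw\ge-Xw+\gamma\Bigl(\Delta w+\tfrac12|Zw|^2-C\Bigr).
\end{equation}

Multiply \eqref{e:log} by the square of a smooth function of $G$ which equals $1$ on $K_{2R_2}$ and vanishes outside $K_{2R_2+1}$. Then integrate over space and over $1\le\gamma t\le3$. The term $Xw$ drops out, and an integration by parts in the term $\Delta w$ gives
\[
\gamma\int_{1/\gamma}^{3/\gamma}\int_{K_{2R_2}}|Zw|^2\le C\ell .
\]
The time interval contains at least $1/\gamma$ disjoint unit intervals. One of them, say $[t_1-1,t_1]$, therefore satisfies
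\[
\int_{t_1-1}^{t_1}\int_{K_{2R_2}}|Zw|^2\le C\ell .
\]

By \eqref{e:log}, the function $v=\chi w$ on $\TT$ obeys
\[
\partial_tv\ge(Y+\tilde\Delta)v+(1-\gamma)\sum_jZ_j^*(\chi Z_jw)-(1+\gamma)\sum_jZ_j\chi\,Z_jw-w\Delta\chi-C .
\]
Lemma~\ref{le:duh}, the positivity of $S_t$ and \eqref{e:pos} now show that, on $K_{R_1}$,
\[
w(t_1)\ge3\rho(\ell-C)-\rho(\ell+C)-C+e,\qquad\|e\|^2\le C\ell .
\]
For large $\ell$, Chebyshev's inequality shows that $B=\{y\in K_{R_1}:w(t_1,y)<\rho\ell\}$ has measure at most $C/\ell$. On $K_{R_1}\setminus B$ we have $u(t_1)\ge\delta(e^{\rho\ell}-1)\ge\delta$.

\step{Conclusion.} Let $y\in K_R$ and $4\le\gamma t\le5$, so that $1\le\gamma(t-t_1)\le5$. By \eqref{e:dual} and Lemma~\ref{le:nash},
\[
u(t,y)\ge\E_yu(t_1,\hat\xi_{t-t_1})\ge\delta\Bigl(\frac12-C|B|\Bigr).
\]
For $\delta$ small enough, the right side is at least $\delta/4$. This proves \eqref{e:L2}.\qed

\section{The invariant measure}\label{s:inv}

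This section proves Theorems~\ref{th:gibbs} and~\ref{th:rate}. We fix $0<\theta<1/\Tmax$ and write $V=e^{\theta G}$.

We use Harris' theorem in the following form \cite{HM11}. Let $P$ be a Markov kernel with $PV\le aV+K$, where $a<1$. Suppose that for some $L>2K/(1-a)$, all the measures $P(x,\cdot)$ with $V(x)\le L$ dominate one measure of mass $\eta>0$. Then $P$ has a unique invariant probability measure $\mu$, and $|P^jf-\mu(f)|\le C\rho^jV$ for $|f|\le V$. The constants $C$ and $\rho<1$ depend only on $a,K,L,\eta$.

\begin{proof}[Proof of existence, uniqueness and Theorem~\ref{th:rate}(a)]
Iterating \eqref{e:H1} gives $P_kV\le e^{-\gamma k}V+C$ for all integers $k\ge0$. Take $k\in[4/\gamma,5/\gamma]$. By \eqref{e:L2}, Harris' theorem applies to $P_k$ with constants independent of $\gamma$. Its invariant measure $\mu_\gamma$ is invariant under every $P_t$, by uniqueness. Since $\cL V\le C\gamma V$, we have $P_tV\le CV$ for $t\le5/\gamma$. This gives (a) at all times.
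\end{proof}

We also obtain $\mu_\gamma(V)\le C$, so $\mu_\gamma(K_R)\ge1/2$ for large $R$. By invariance and Proposition~\ref{pr:low},
\begin{equation}\label{e:hloc}
c_R\le h_\gamma\le C_R\quad\text{on }K_R .
\end{equation}

\begin{lemma}\label{le:sup}
Let $W=\theta G$ or, if $T_0\ne T_N$, $W=W_+$. Then $P_j^*e^{-W}\le Ce^{-W}$ for all integers $j\ge0$, and $h_\gamma\le Ce^{-W}$.
\end{lemma}

\begin{proof}
Let $M_j=\sup e^WP_j^*e^{-W}$. By \eqref{e:H2}, $M_j\le e^{C\gamma j}$, which is bounded for $j\le1+1/\gamma$. Let $j\ge1/\gamma$. On $K_R$ we have $P_{j+1}^*e^{-W}\le C$ by \eqref{e:L1}. Outside $K_R$ we have $P_{j+1}^*e^{-W}\le M_je^{-W}$ by \eqref{e:H2}. Thus $M_{j+1}\le\max(M_j,C)$, which proves the first claim. The second follows because, by (a), $P_j^*e^{-W}$ converges in $L^1$ to $h_\gamma\int e^{-W}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}(b) and (c)]
Consider the operator $f\mapsto V^{-1}(P_t(Vf)-\mu_\gamma(Vf))$. By (a), its norm on $L^\infty$ is at most $Ce^{-c\gamma t}$. Lemma~\ref{le:sup} and $\cL^*V^{-1}\le C\gamma V^{-1}$ give $P_t^*V^{-1}\le CV^{-1}$ for all $t$. Together with $h_\gamma V\le C$, this shows that its norm on $L^1(dx)$ is at most $C$. Riesz--Thorin interpolation yields (b).

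The level sets of $G$ are Lebesgue null, since $G$ is quadratic in $p_0$. By \eqref{e:hloc} we can choose $\rho\le1$, independent of $\gamma$, such that $\{|G-G(x)|\le\rho\}$ has $\mu_\gamma$-measure at most $\delta/2$. By \eqref{e:exit}, $\xi_t$ lies in this set with probability at least $1-\delta/2$ when $\gamma t$ is small enough. This is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gibbs}]
The upper bound is contained in Lemma~\ref{le:sup}.

\step{The lower bound.} Take $R$ from Proposition~\ref{pr:high}. By \eqref{e:hloc} there is $c>0$ such that $g=ce^{-W_-}-h_\gamma$ is non-positive on $K_R$. Outside $K_R$ we have $g\le P_1^*g$, by \eqref{e:H3} and invariance. The number $M=\sup gV$ is finite, because $W_-\ge\theta G$. If $M>0$, then \eqref{e:H2} gives
\[
g\le M\,P_1^*V^{-1}\le Me^{-\gamma}V^{-1}\quad\text{outside }K_R .
\]
This contradicts the definition of $M$. Hence $g\le0$, which completes \eqref{e:gibbs}.

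\step{Optimality in Model I.} Let $\rho_b(r)$ and $j_b(r)$ be the integrals of $h_\gamma$ and $q_bh_\gamma$ over all variables other than $r_b=r$. Testing invariance on functions of $r_b$ shows that
\[
\lambda_b^2T_b\,\rho_b'+r\rho_b-\lambda_b^2j_b
\]
is constant. The constant is zero, because $\rho_b$, $r\rho_b$ and $j_b$ are integrable.

By \eqref{e:gibbs} we have $\rho_b(r)\ge ce^{-Cr^2}$. Splitting the integral at $|q_b|=\delta|r|$, we also have, for every $\delta>0$,
\[
|j_b(r)|\le\delta|r|\rho_b(r)+C\exp(-c|\delta r|^{2n}).
\]
Since $n>1$, it follows that $j_b/\rho_b=o(|r|)$. Integrating the differential equation, we find
\begin{equation}\label{e:marg}
\log\rho_b(r)\sim-\frac{r^2}{2\lambda_b^2T_b}\qquad(|r|\to\infty).
\end{equation}
By Young's inequality, the logarithm of the corresponding marginal of $e^{-G/T}$ is asymptotic to $-r^2/(2\lambda_b^2T)$. So $h_\gamma\le Ce^{-G/T}$ forces $T\ge T_b$ for both $b$. Likewise $h_\gamma\ge ce^{-G/T}$ forces $T\le T_b$ for both $b$.
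\end{proof}

\begin{remark}[1]
The two kinds of bath behave differently. In Model I, \eqref{e:marg} says that each reservoir variable keeps its own temperature in the tails. In Model II, \eqref{e:gibbs} gives temperatures $\Tmin<T_-\le T_+<\Tmax$ with $ce^{-G/T_-}\le h_\gamma\le Ce^{-G/T_+}$.
\end{remark}

\begin{remark}[2]
We do not know whether $\alpha$ is optimal in Model I. Our constants depend on $N$ and on the $\lambda_b$, and they are not explicit. The condition $m\ge n$ is used in \eqref{e:zoom}. When it fails, energy can be trapped in breathers \cite{HM09}, and we make no claim.
\end{remark}

\section{The limit of weak dissipation (Theorem~\ref{th:limit})}\label{s:limit}

For locally bounded $v$, the equation $Xv=0$ means that $v$ is invariant, almost everywhere, under the volume-preserving flow of $X$. Hence $\cI$ is closed under products and under composition with smooth functions.

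\step{Compactness.} The equation $\cL^*h_\gamma=0$ gives
\begin{equation}\label{e:weak}
\gamma\,\cB(h_\gamma,v)=-\int v\,Xh_\gamma\,dx
\end{equation}
for all bounded, compactly supported $v$ with $D_bv\in L^2$. Let $\chi$ be a smooth, compactly supported function of $G$. For $v=\chi^2h_\gamma$ the right side of \eqref{e:weak} vanishes. Together with \eqref{e:hloc}, this bounds $D_bh_\gamma$ in $L^2_{\rm loc}$, uniformly in $\gamma$.

On a torus of sufficiently high level, $(Y+\tilde\Delta)(\chi h_\gamma)$ therefore has the form $\sum_jZ_j^*F_j+F_0$, with all the $F$'s bounded in $L^2$. By Lemma~\ref{le:duh},
\[
\|\chi h_\gamma-S_\eps(\chi h_\gamma)\|\le C\sqrt\eps\qquad(0<\eps\le1).
\]
The operator $S_\eps$ is Hilbert--Schmidt by \eqref{e:KS}. So the family $(h_\gamma)$ is relatively compact in $L^2_{\rm loc}$. By Lemma~\ref{le:sup}, it is also relatively compact in $L^1(e^{\theta G}dx)$ for every $\theta<1/\Tmax$.

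\step{Existence.} Let $h_*$ be a limit point as $\gamma\to0$. Along the corresponding sequence, $D_bh_\gamma\to D_bh_*$ weakly in $L^2_{\rm loc}$. The function $h_*$ is a probability density satisfying \eqref{e:hloc}. Passing to the limit in \eqref{e:weak} with smooth $v$ shows that $Xh_*=0$, so $h_*\in\cI$. For compactly supported $v\in\cI$, the right side of \eqref{e:weak} vanishes for every $\gamma$. Thus $\cB(h_\gamma,v)=0$, and \eqref{e:limit} follows in the limit.

\step{Uniqueness.} Let $h\in\cI$ be an integrable solution of \eqref{e:limit} with $\int h=1$. Put $g=h/h_*\in\cI$ and $F(g)=\br g$. Let $\chi=f(G/R)$, with $f$ as in Section~\ref{s:low}. We add the two identities
\[
\cB\bigl(h,\chi F'(g)\bigr)=0,\qquad\cB\bigl(h_*,\chi(F(g)-gF'(g))\bigr)=0 .
\]
Using $T_bD_bh+s_bh=g(T_bD_bh_*+s_bh_*)+T_bh_*D_bg$ and integrating by parts once, we obtain
\[
\sum_b\kappa_bT_b\int\chi\,h_*F''(g)(D_bg)^2=\sum_b\kappa_b\int h_*F(g)\,(T_bD_b^2\chi-s_bD_b\chi).
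\]
The last bracket is bounded uniformly in $R\ge1$ and vanishes on $K_R$. Moreover, $h_*F(g)\le h_*+|h|$ is integrable. The right side thus tends to zero as $R\to\infty$. Since $F''>0$, we get $D_bg=0$. By Lemma~\ref{le:control}, $g$ is constant, and so $h=h_*$.

In particular the limit point is unique, so the whole family converges.\qed

\begin{remark}
Consider Model II with $T_0\ne T_N$, and let $\bar T=(\kappa_0T_0+\kappa_NT_N)/(\kappa_0+\kappa_N)$. An integration by parts gives
\[
\cB(e^{-G/\bar T},v)=\frac{\kappa_0(\bar T-T_0)}{\bar T^2}\int(p_0^2-p_N^2)\,v\,e^{-G/\bar T}dx .
\]
So $h_*$ is the Gibbs density at temperature $\bar T$ if and only if this integral vanishes for all compactly supported $v\in\cI$. This is the case if $\cI$ contains only functions of the energy. Theorem~\ref{th:limit} itself needs no such information.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{le:control}}\label{a:control}

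\step{Brackets.} This computation is the one of \cite{RT02,CEHR}. Let $\mathcal M$ be the smallest module of local vector fields which contains $D_0,D_N$ and is closed under brackets with its own elements and with $X$. It contains $\partial_{p_0}$, since $[D_0,X]=\lambda_0\partial_{p_0}$ in Model I.

Suppose that it contains $\partial_{p_0},\dots,\partial_{p_i}$. Then it contains $\partial_{q_j}=[\partial_{p_j},X]$ for $j\le i$. If $i<N$, bracketing $X$ with $\partial_{q_i}$ a total of $k$ times gives $\pm V_2^{(k+1)}(\tilde q_{i+1})\partial_{p_{i+1}}$, plus a combination of $\partial_{p_0},\dots,\partial_{p_i}$. By H3, $\partial_{p_{i+1}}\in\mathcal M$ near every point. So $\mathcal M$ spans the tangent space. Adding a combination of the $D_b$ to $X$ does not change $\mathcal M$, so the condition also holds for $\cL$ and $\hat\cL$.

If $Xv=D_bv=0$, then $(X+\Delta)v=0$, and $v$ is smooth by H\"ormander's theorem. It is annihilated by $\mathcal M$, hence constant.

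\step{Positivity.} We use the saturation method of \cite{JK} for the control system $\dot x=\pm X(x)+\sum_bu_bD_b$. Call a constant vector $e$ \emph{fast} if, for all $x\in\cX$ and $s\in\R$, one can steer $x$ arbitrarily close to $x+se$ in arbitrarily short time. Fast vectors form a linear space which contains $D_0$ and $D_N$.

Let $e$ be fast. Suppose that $\pm c_k^{-1}X(\cdot+M_ke)$ converges locally uniformly to a constant vector $e'$, for some $M_k\in\R$ and $c_k\to\infty$. Translate by $M_ke$, follow the drift for a time $s/c_k$, and translate back. This steers $x$ close to $x+se'$, for any $s\ge0$.

We apply this with $M_k\to+\infty$ and with $M_k\to-\infty$. Taking $c_k=|M_k|$ shows that $\partial_{p_0}$ is fast, and that $\partial_{q_j}$ is fast whenever $\partial_{p_j}$ is. Next suppose that $\partial_{p_0},\dots,\partial_{p_i}$ are fast, with $i<N$. Take $e=\partial_{q_0}+\dots+\partial_{q_i}$ and $c_k=|M_k|^{2m-1}$. By H1 and $m\ge n$, a limit $e'$ exists along a subsequence. It is a non-zero multiple of $\partial_{p_{i+1}}$ plus a fast vector, and the sign of the multiple changes with that of $M_k$. So $\partial_{p_{i+1}}$ is fast. By induction, every vector is fast.

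Let $k_t^\pm(x,y)$ be the transition densities of $\pm X+\Delta$. They are smooth by H\"ormander's theorem. By the support theorem \cite{SV}, $k_t^\pm(x,\cdot)$ is positive on a dense open set, for all $x$ and $t>0$. As in \eqref{e:dual}, $k_t^\pm(z,y)=k_t^\mp(y,z)$. Two dense open sets intersect, and therefore
\[
k_{2t}^\pm(x,y)=\int k_t^\pm(x,z)\,k_t^\mp(y,z)\,dz>0 .
\]
This completes the proof.\qed

\end{document}
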